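# The Hodge filtration of tautological systems and mirror symmetry for flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hodge filtration on the tautological systems of every flag variety $G/P$. For the Calabi–Yau system it is the filtration by order of differential operators. The proof rests on a vanishing theorem on the boundary of the Akizuki–Nakano range. We deduce Griffiths' pole order theorem for all Calabi–Yau and general type hypersurfaces in $G/P$, and we describe the full ideal of Picard–Fuchs operators. Building on work of Chow, we then prove the mirror statement conjectured by Görlach, Reichelt, Sevenheck, Steiner and Walther, including purity and the $\widehat\Gamma$-rational structure.

## 1. Introduction

Let $G$ be semisimple and simply connected, and let $X=G/P$ have dimension $n$ and canonical bundle $\omega$. Let $L$ be ample and $B=H^0(X,L)$. Let $I$ be the kernel of
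$$\operatorname{Sym}B\to R=\bigoplus_k H^0(X,L^k),$$
viewed as an ideal of constant coefficient operators on $B$. The tautological system of [LSY, LY] is
$$\tau=\mathcal D_B\big/\mathcal D_B\,\big(I,\ \xi_B\ (\xi\in\mathfrak g),\ \theta+\beta\big).$$
Here $\xi_B$ is the vector field induced by $\xi$, and $\theta$ is the Euler field. For $\beta\ne0$, the system is nonzero exactly when $\beta c_1(L)=c_1(X)$ [GRSSW], and we assume this. The case $L=\omega^{-1}$, $\beta=1$ governs the periods of Calabi–Yau hypersurfaces. Put $F^{\rm ord}_k\tau=F_k\mathcal D_B\cdot1$.

### Previous results

The rank of $\tau$ was computed in [BHLSY, HLZ, GRSSW]. In [GRSSW] it is shown that $\tau$ underlies a mixed Hodge module. Its dual is studied in [GS], and its weight filtration is determined in [GRSW].

The introduction of [GRSSW] sets two further goals:

1. Identify the Hodge filtration $F^H$ of $\tau$.
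2. Show that the resulting non-commutative Hodge structure, on the partial Fourier transform of a dimensional reduction of $\tau$, is the quantum $\mathcal D$-module of the Langlands dual flag variety.

The toric analogue of the first goal is the main theorem of [RS]. For smooth hypersurfaces in $G/P$, the Hodge filtration is described in [HLYY] under vanishing hypotheses on $H^q(X,\Omega^p\otimes L^k)$. These hold for $L\gg0$, and can be checked by Bott's theorem on Hermitian symmetric spaces [Sn, FM, HY]. For other $G/P$ the bundles $\Omega^p$ are not completely reducible.

Towards the second goal, Chow [Ch1] identified the quantum $\mathcal D$-module with the Brieskorn lattice of Rietsch's superpotential, extending the minuscule case [LT]. In [Ch2] he matched one cycle, the totally positive part, with the class $\widehat\Gamma$. The irregular Hodge numbers of the mirror are computed for minuscule spaces in [QSS].

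### New results

We normalise $F^H$ as in §3.

**Theorem A.**

1. If $\beta\le1$, in particular for the Calabi–Yau system, then $F^H_k\tau=F_k^{\rm ord}\tau$ for all $k$.
2. In general, put $b=\lceil\beta\rceil-1$. Then $F^H_k\tau=F^{\rm ord}_{k-b}\tau+\mathcal O_BJ_k$, where $J_k$ is a finite-dimensional space of $G$-invariant sections, and $J_k=0$ for $k\ge b+n$.

The terms $J_k$ cannot be omitted (Remark 3.3). Part 1 extends to complete intersections and to general type (Theorem 3.2).

The key input is the next theorem. Write $V_\mu$ for the irreducible representation of highest weight $\mu$. Normalise weights of line bundles so that nef means dominant.

**Theorem B.** Let $M$ be an ample line bundle, and let $\lambda$ be the weight of $\omega\otimes M$. If $V_\mu$ occurs in $H^q(X,\Omega^{n-q}\otimes M)$, then $\mu$ is the point of the dominant chamber nearest to $\lambda$. If $\omega\otimes M$ is nef, then
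$$H^q(X,\Omega^p\otimes M)=0\qquad\text{for }q>0,\ p+q\ge n.$$

In particular $H^q(X,\Lambda^pT_X)=0$ for $q\ge p\ge1$. This range is sharp, since $H^1(X,\Lambda^2T_X)$ can be nonzero [BS].

For the mirror theorem let $G$ be simple. Let $X^\vee=G^\vee/P^\vee$ be the dual flag variety and $Q$ its torus of quantum parameters. The quantum $\mathcal D$-module is $\mathcal Q=H^*(X^\vee)\otimes\mathcal O(Q)[\hbar]$, with
$$\nabla_{q_i\partial_{q_i}}=q_i\partial_{q_i}-\hbar^{-1}\sigma_i\star,\qquad \nabla_{\hbar\partial_\hbar}=\hbar\partial_\hbar+\hbar^{-1}c_1(X^\vee)\star+\deg .$$
The $\sigma_i$ are the Schubert divisor classes, and $\deg$ is complex degree.

Rietsch's superpotential [Ri] is a regular function $W$ on $Q\times X^\circ$. Here $X^\circ=\{f_0\ne0\}$ for a certain $f_0\in H^0(X,\omega^{-1})$ [KLS]. Choose any $m\ge1$ such that $f_0^mW$ is regular on $Q\times X$. For Grassmannians one can take $m=1$ [MR]. Take $L=\omega^{-m}$ and $\beta=1/m$, and define the dimensional reduction by
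$$\iota:\mathbb A^1_t\times Q\to B,\qquad \iota(t,q)=f_0^m\,(t-W_q).$$
The module $\iota^*\tau$ underlies a mixed Hodge module, the top cohomology of $\iota^!\tau$.

Following Sabbah, attach to a mixed Hodge module $\mathcal M$ on $\mathbb A^1\times Q$ the lattice
$$G_0(\mathcal M)=\sum_k\partial_t^{-k}F^H_k\mathcal M\subset\mathcal M[\partial_t^{-1}],\qquad \hbar=\partial_t^{-1},\quad\hbar^2\nabla_{\partial_\hbar}=t.$$

**Theorem C.**

1. Up to Tate twist, $G_0(\iota^*\tau)\cong\hbar^{1-\beta}\mathcal Q$ as $\mathcal O(Q)[\hbar]$-modules with connection in all directions. The factor means that $1-\beta$ is added to $\nabla_{\hbar\partial_\hbar}$.
2. For every $q\in Q$, the fibre $\mathcal Q_q$, with the rational structure given by the rapid decay cycles of $W_q$, is a pure polarizable non-commutative Hodge structure.
3. For $q$ in a dense Zariski open subset of $Q$, this rational structure is the $\widehat\Gamma$-structure of Iritani and Katzarkov–Kontsevich–Pantev [Ir, KKP].
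4. For every $q$, the irregular Hodge numbers of $H^n(X^\circ,d-dW_q)$ are the Hodge numbers $h^{p,p}(X^\vee)$.

The conjecture in [GRSSW] is stated informally, and Theorem C is the precise form we prove. We do not compare lattices over $\mathbb Z$, and we do not identify the polarization with the Poincaré pairing.

We use Saito's theory [Sa] freely. The local systems to which we apply it have finite monodromy, so all our Hodge modules are direct summands of rational ones.

## 2. Proof of Theorem B

The idea is to show that $\mathfrak g$ acts on middle-degree harmonic forms by the Toeplitz operators of the moment map, and then to compute the Casimir operator.

Fix a maximal compact subgroup $K\subset G$ and a maximal torus of $K$ fixing the base point $o\in X$. Choose the positive roots so that they contain the set $\Phi_P$ of weights of $T_oX$. Let $2\rho$ be the sum of all positive roots and $\kappa$ the sum of those in $\Phi_P$. The fibre $M_o$ has dominant weight $\nu=\lambda+\kappa$. We write $(\,,)$ for the Killing form.

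Give $M$ a $K$-invariant metric. Use its curvature, which is positive, as Kähler form. Let $D=D'+\bar\partial$ be the Chern connection. On $M$-valued $(p,q)$-forms the Bochner–Kodaira–Nakano identity reads
$$\Delta_{\bar\partial}=\Delta_{D'}+(p+q-n).$$
This gives the Akizuki–Nakano vanishing for $p+q>n$. It also shows that every form $\alpha$ in the space $\mathcal H\cong H^q(X,\Omega^{n-q}\otimes M)$ of harmonic $(n-q,q)$-forms satisfies
$$D\alpha=0,\qquad D^*\alpha=0.\tag{1}$$

An element $\xi\in\mathfrak k$ acts on $M$-valued forms by Kostant's formula
$$\xi\alpha=-(D\,i_\xi+i_\xi D)\alpha+h_\xi\alpha .$$
Here $i_\xi$ is contraction with the vector field of $\xi$, and $h_\xi$ is a function depending linearly and equivariantly on $\xi$. Extend the formula complex linearly to $\mathfrak g$.

The functional $\xi\mapsto h_\xi(o)$ is torus invariant, so it vanishes on root spaces. On the Cartan subalgebra it equals $\nu$. Hence $h_\xi(o)=(H_\nu,\xi)$, where $H_\nu$ is dual to $\nu$.

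Normalise the volume of $X$ to be $1$, and write $\langle\,,\rangle_x$ for the pointwise Hermitian product. By (1), the first term of Kostant's formula is orthogonal to $\mathcal H$. Thus
$$\langle\xi\alpha,\alpha'\rangle_{L^2}=\int_Xh_\xi(x)\,\langle\alpha,\alpha'\rangle_x\qquad(\alpha,\alpha'\in\mathcal H).\tag{2}$$

Suppose $V_\mu\subset\mathcal H$. Choose an orthonormal basis $\alpha_j$ of $V_\mu$ consisting of vectors of weights $\eta_j$. Let $\xi_a,\xi^a$ be dual bases of $\mathfrak g$. Take the trace of the Casimir operator, and apply (2) to the harmonic forms $\xi_a\alpha_j$ and $\alpha_j$:
$$(\mu,\mu+2\rho)\dim V_\mu=\sum_{a,j}\langle\xi^a\xi_a\alpha_j,\alpha_j\rangle_{L^2}=\int_X\sum_{a,j}h_{\xi^a}(x)\,\langle\xi_a\alpha_j,\alpha_j\rangle_x.$$
The integrand does not depend on the choice of the orthonormal basis or of the dual bases. It is therefore $K$-invariant, hence constant. Evaluating it at $o$ gives
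$$(\mu,\mu+2\rho)\dim V_\mu=\sum_j(\nu,\eta_j)\,|\alpha_j(o)|^2.$$
In the same way $\sum_j|\alpha_j(o)|^2=\dim V_\mu$. Since $\nu$ is dominant, $(\nu,\eta_j)\le(\nu,\mu)$. Hence $(\mu,\mu+2\rho)\le(\mu,\nu)$, that is,
$$(\mu,\mu-\lambda)+(\mu,2\rho-\kappa)\le0.\tag{3}$$

Some $\alpha_j(o)$ is nonzero. For this $j$, the weight $\eta_j$ occurs in
$$\Lambda^{n-q}T_o^*\otimes\Lambda^q\overline{T}_o^{\,*}\otimes M_o\cong\Lambda^qT_o\otimes\Lambda^qT_o\otimes(\omega\otimes M)_o .$$
So $\eta_j-\lambda$ is a sum of $2q$ positive roots. Therefore $\mu-\lambda$ is a sum of positive roots, and it is nonzero if $q>0$.

The weight $2\rho-\kappa$ is also a sum of positive roots. Both terms of (3) are thus nonnegative, and so
$$(\mu,\mu-\lambda)=0.$$
Since $\mu-\lambda$ pairs nonnegatively with the dominant chamber, this says that $\mu$ is the point of the chamber nearest to $\lambda$. If $\lambda$ is dominant, then $\mu=\lambda$, which forces $q=0$. ∎

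If instead $-\lambda$ is dominant, the nearest point is $0$. In that case $G$ acts trivially on $\mathcal H$.

## 3. The Hodge filtration

We work in greater generality. Let $L_1,\dots,L_r$ be nontrivial nef line bundles. Let $\beta_i>0$ be rational numbers such that $\sum\beta_ic_1(L_i)=c_1(M)$ for an ample line bundle $M$.

Put $B=\bigoplus H^0(X,L_i)$, and let $p:B\times X\to B$ be the projection. Let $f_i$ be the universal section of $L_i$ on $B\times X$. The $L_i$ are globally generated, so the $f_i$ define a simple normal crossing divisor. Its complement $U$ is affine.

On $U$, the bundle $M$ has a flat connection with finite monodromy, whose flat sections are the multiples of the branches of $f^\beta=\prod f_i^{\beta_i}$. Let $\mathcal N$ be its direct image on $B\times X$. We write sections as multivalued functions, by dividing them by $f^\beta$. Then $\mathcal N$ is the union of the line bundles
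$$\mathcal N_{\mathbf k}=\big(\mathcal O_B\boxtimes(M\otimes L^{\mathbf k})\big)f^{-\beta-\mathbf k},\qquad\mathbf k\in\mathbb Z^r.$$
Put $b_i=\lceil\beta_i\rceil-1$. Saito's description of the Hodge filtration in the normal crossing case gives
$$F_k\mathcal N=\sum_{\mathbf k\in\mathbb N^r,\ |\mathbf k|\le k}\mathcal N_{\mathbf k-\mathbf b}.\tag{4}$$

Let $\mathcal T=H^0p_+\mathcal N$. Since $B$ is affine, we identify sheaves on $B$ with their global sections. The Hodge filtration of $\mathcal T$ is $F_k^H\mathcal T=\mathbb H^0(B\times X,F_k\mathrm{DR})$. Here $F_k\mathrm{DR}$ is the subcomplex of the relative de Rham complex with $\Omega_X^{n-q}\otimes F_{k-q}\mathcal N$ in degree $-q$.

When $M=\omega^{-1}$, define $\tau$ as in §1. Use the ring $R=\bigoplus_{\mathbf k\in\mathbb N^r}H^0(X,L^{\mathbf k})$, and one Euler operator $\theta_i+\beta_i$ for each summand of $B$. The following lemma and its proof are essentially those of [HLZ, §2].

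**Lemma 3.1.** If $M=\omega^{-1}$, then $\tau\cong\mathcal T$. The generator $1$ corresponds to the canonical section $\Omega f^{-\beta}$ of $\omega\otimes\mathcal N_0$.

*Proof.* The derivative in the direction $v\in H^0(X,L_i)$ is
$$\partial_v(sf^{-\beta-\mathbf k})=-(\beta_i+k_i)\,vs\,f^{-\beta-\mathbf k-e_i}.\tag{5}$$
So applying operators to $\Omega f^{-\beta}$ defines a map
$$\mathcal D_B/\mathcal D_BI=\mathbb C[B]\otimes R\longrightarrow\Gamma(\omega\otimes\mathcal N)=\varinjlim_{\mathbf k}\mathbb C[B]\otimes R_{\mathbf k},$$
where the transition maps are the $f_i$. In each degree $\mathbf k$, this is a nonzero multiple of the natural map.

Right multiplication by $\theta_i+\beta_i$ sends $c\in\mathbb C[B]\otimes R_{\mathbf k}$ to $f_ic+(\beta_i+k_i)c$. By (5), these are exactly the relations defining the direct limit. Hence
$$\mathcal D_B/\mathcal D_B(I,\ \theta_i+\beta_i)\cong\Gamma(\omega\otimes\mathcal N).$$

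The section $\Omega f^{-\beta}$ is invariant under the diagonal action of $G$. Right multiplication by $\xi_B$ therefore corresponds, up to sign, to the Lie derivative $d\,i_\xi$ along $X$. The contraction $\mathfrak g\otimes\omega\to\Omega_X^{n-1}$ is surjective and $U$ is affine, so these Lie derivatives span the exact forms. Thus $\tau$ is the top relative de Rham cohomology of $U/B$, which is $\mathcal T$. ∎

For $r=1$, the resulting filtration on $\tau$ is that of [GRSSW] up to a shift. Indeed, by [GRSSW, Theorem 1.2], $\tau$ is either simple or the Fourier transform of $H^0$ of the $!$-extension of $\mathcal O$ from the punctured cone. In both cases $\operatorname{End}_{\mathcal D}\tau=\mathbb C$. For two Hodge module structures on $\tau$, the space $\operatorname{Hom}_{\mathcal D}$ between them is then a one-dimensional Hodge structure. So the identity becomes a morphism after a twist.

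**Theorem 3.2.** Suppose that all $\beta_i\le1$ and that $\omega\otimes M$ is nef. Then $F^H_k\mathcal T$ is spanned over $\mathbb C[B]$ by the classes of
$$sf^{-\beta-\mathbf k},\qquad s\in H^0(X,\omega\otimes M\otimes L^{\mathbf k}),\quad \mathbf k\in\mathbb N^r,\quad|\mathbf k|\le k.$$
Moreover $F_k^H\mathcal T=F_k\mathcal D_B\cdot F_0^H\mathcal T$.

*Proof.* Locally the $f_i$ that vanish are part of a coordinate system, and (4) is a monomial fractional ideal. Its Taylor complex is a finite left resolution by direct sums of bundles $\mathcal N_{\mathbf k}$ with $\mathbf k\in\mathbb N^r$. The terms are the intersections of the summands in (4), so the resolution is global.

By Theorem B, $H^j(\Omega^{n-q}\otimes\mathcal N_{\mathbf k})=0$ for $j\ge\max(q,1)$. Splitting the resolution into short exact sequences gives two conclusions:

- $H^q(\Omega^{n-q}\otimes F_{k-q}\mathcal N)=0$ for $q>0$.
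- $\Gamma(\omega\otimes F_k\mathcal N)=\sum_{|\mathbf k|\le k}\Gamma(\omega\otimes\mathcal N_{\mathbf k})$.

Consider the spectral sequence
$$E_1^{-q,j}=H^j(\Omega^{n-q}\otimes F_{k-q}\mathcal N)\Rightarrow\mathbb H^{j-q}(F_k\mathrm{DR}).\tag{6}$$
Its only nonzero term of total degree $0$ is $E_1^{0,0}$. This proves the first assertion.

The multiplication maps between sections of nef line bundles on $X$ are surjective, because they are nonzero and their targets are irreducible. The second assertion now follows from (5). ∎

*Proof of Theorem A.* Part 1 follows from Lemma 3.1 and Theorem 3.2.

For part 2 we use (6) with $r=1$. For $0\le q\le\min(k,n)$ we have
$$E_1^{-q,j}=\mathbb C[B]\otimes H^j\big(X,\Omega^{n-q}\otimes\omega^{-1}\otimes L^{k-q-b}\big),$$
and the other terms are zero. The line bundle $\omega^{-1}\otimes L^{k-q-b}$ is ample because $\beta>b$. So all terms of positive total degree vanish. Thus $F_k^H\tau$ has a $G$-stable filtration by $\mathbb C[B]$-modules whose graded pieces are quotients of the $E_1^{-q,q}$.

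By (5), the piece with $q=0$ is $F^{\rm ord}_{k-b}\tau$. Now let $q>0$. If $k-q\ge b$, the term vanishes by Theorem B; this covers every $q>0$ when $k\ge b+n$. If $k-q<b$, the weight $\lambda$ in Theorem B is antidominant, so the term is generated by finitely many invariants. Lift these to invariant sections of $F_k^H\tau$ by complete reducibility, and let $J_k$ be the span of the lifts. ∎

**Remark 3.3.** Let $X$ be the quadric threefold, with $L=\mathcal O(1)$ and $\beta=3$. The smooth affine quadric has $H^3=\mathbb Q(-2)$, so $F_1^H\tau\ne0$. By (6), $F_1^H\tau$ is generated in degree $-1$ for the scaling action on $B$, whereas the generator of $\tau$ has degree $-3$. So $F^H$ is not a shift of $F^{\rm ord}$ in this case.

## 4. Consequences for periods

Assume $n\ge2$. Part 1 of the next corollary is Griffiths' theorem when $X=\mathbb P^n$.

**Corollary 4.1.** Let $Y\subset X$ be a smooth hypersurface with $\omega(Y)$ nef.

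1. $F^{n-k}H^n(X\setminus Y)$ is the image of $H^0(X,\omega((k+1)Y))$.
2. If $Y$ is anticanonical, its vanishing cohomology $\bigoplus_kH^{n-1-k,k}_{\rm van}(Y)$ is a graded Artinian Gorenstein quotient of $R$.

*Proof.* Apply Theorem 3.2 with $r=1$, $\beta=1$ and $M=L=\mathcal O(Y)$. Over the locus of smooth hypersurfaces, $\mathcal T$ is the variation $H^n(X\setminus Y)$, and $F_k^H$ is $F^{n-k}$. This proves part 1.

The residue maps $H^n(X\setminus Y)$ strictly onto the vanishing cohomology. In the anticanonical case, Theorem A therefore makes the graded vanishing cohomology a cyclic $R$-module. The cup product is perfect on it, and $R_1$ acts by skew operators. So this module is self-dual, which gives part 2. ∎

For $L=\omega^{-1}$, the system $\tau$ has solutions that are not periods of $Y$ when $X$ has primitive middle cohomology [BHLSY, HLZ]. Theorem A determines the shape of the missing equations.

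**Corollary 4.2.** Let $L=\omega^{-1}$, and let $s=b_n(X)-b_{n-2}(X)$ be the difference of Betti numbers. Consider the left ideal of all operators in $\mathcal D_B$ that annihilate the periods of $\operatorname{Res}(\Omega/f)$.

This ideal is generated by the tautological operators and by $s$ further $G$-invariant operators, each of order exactly $n/2$. Every element of order less than $n/2$ already lies in the tautological ideal.

*Proof.* The inclusion $\mathcal O_{B\times X}\subset\mathcal N$ induces a morphism of mixed Hodge modules $H^n(X)\otimes\mathcal O_B\to\tau$. Its image $\mathcal C$ is the kernel of the residue. By the Gysin sequence and the Lefschetz theorems, $\mathcal C$ is a trivial connection of rank $s$.

By [GRSW, §2], $\tau$ has a submodule $\mathcal O_B^s$ whose quotient is the Fourier transform of the intersection cohomology module of the cone over $X$. That quotient is simple and nonconstant, so the submodule is $\mathcal C$.

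The simple module $\tau/\mathcal C$ has full support, so it has no $\mathcal O_B$-torsion. Hence an operator $A$ kills all periods if and only if $A\cdot1\in\mathcal C$.

The group $H^n(X)$ is of type $(n/2,n/2)$, and is zero for odd $n$. By strictness, $\mathcal C\subset F^H_{n/2}\tau$, and $\mathcal C\cap F^H_k\tau=0$ for $k<n/2$. The flat sections of $\mathcal C$ are $G$-invariant. By Theorem A and complete reducibility, a basis of them lifts to invariant operators of order $n/2$. ∎

After Fourier transform, these $s$ operators generate the kernel of the duality morphism considered in [GS, §5.3].

## 5. Proof of Theorem C

Let $N=\dim H^*(X^\vee)$. Using forms on $Q\times X^\circ$ relative to $Q$, put
$$\mathcal B=\Omega^n[\hbar]\big/(\hbar d-dW)\,\Omega^{n-1}[\hbar].$$
It carries the connection obtained by differentiating $e^{-W/\hbar}\alpha$.

Chow's theorem [Ch1, Theorem 1.2], with $\hbar$ replaced by $-\hbar$, gives a graded $\mathcal O(Q)[\hbar]$-linear isomorphism
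$$\Phi:\mathcal B\xrightarrow{\ \sim\ }\mathcal Q$$
compatible with the connections along $Q$. On both sides, $\nabla_{\hbar\partial_\hbar}$ is the grading operator minus the covariant derivative along the Euler field of $Q$. So $\Phi$ respects this direction as well.

In particular, $\mathcal B$ is free of rank $N$. The relative critical scheme $\mathrm{Crit}$ of $W$ has coordinate ring $\mathcal B/\hbar\mathcal B$, so it is finite over $Q$.

### 5.1. Part 1

The map $\iota$ can land inside the singular locus of $\tau$. So we cannot simply restrict the filtration of Theorem A, and we must control the Hodge filtration along $X\setminus X^\circ$.

Note first that $G_0(\mathcal M)=\varinjlim_k(F_k^H\mathcal M,\partial_t)$, with $\hbar$ induced by the inclusions $F_{k-1}\subset F_k$. By strictness, $G_0$ is an exact functor on mixed Hodge modules. It kills the modules on which $\partial_t$ is locally nilpotent.

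**Step 1: removing $\{f_0=0\}$.** Let $U'\subset\mathbb A^1\times Q\times X$ be the preimage of $U$. By Lemma 3.1, base change and right exactness, $\iota^*\tau$ is $H^0$ of the direct image from $U'$ of the pulled-back rank one connection. We normalise its Hodge filtration by this description.

Let $U''=U'\cap\{f_0\ne0\}$, and let $\mathcal M''$ be the corresponding $H^0$ for $U''$. Then
$$U'\setminus U''=\mathbb A^1\times Z,\qquad Z=\{f_0=0,\ f_0^mW\ne0\}\subset Q\times X.$$
Every local system on $\mathbb A^1\times Z$ is pulled back from $Z$. By the localisation triangle, the kernel and cokernel of $\iota^*\tau\to\mathcal M''$ are therefore subquotients of modules pulled back from $Q$. The operator $\partial_t$ is locally nilpotent on these. So $G_0(\iota^*\tau)=G_0(\mathcal M'')$.

**Step 2: the computation on $X^\circ$.** The set $U''$ is the complement of $\{t=W\}$ in $\mathbb A^1\times Q\times X^\circ$. The connection on it is generated by $e=(t-W)^{-\beta}$. Let $\overline{\mathcal N}$ be its direct image on $\mathbb A^1\times Q\times X$. Let $\pi$ be the projection to $Q\times X$, and define
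$$\mathcal K=\varinjlim_k\big(\pi_*F_k\mathrm{DR}(\overline{\mathcal N}),\ \partial_t\big),$$
where the de Rham complex is taken along $X$. The operator $\hbar$ is injective on each term of $\mathcal K$.

Saito's strictness theorem for projective direct images gives
$$\mathbb H^0(\mathcal K)=G_0(\mathcal M''),\qquad\mathbb H^1(\mathcal K)=0.\tag{7}$$
The second equality holds because $U''$ is affine, so that its direct image has no cohomology in positive degrees.

Over $X^\circ$ we have $F_k\overline{\mathcal N}=\mathcal O\cdot(t-W)^{-\beta-k}$. The direct limit of these sheaves is $\mathcal O_{Q\times X^\circ}[\hbar]\,e$, with
$$de=-\hbar^{-1}dW\,e,\qquad te=\big(W+(1-\beta)\hbar\big)e.\tag{8}$$
The second formula follows from $\partial_t((t-W)e)=(1-\beta)e$.

Thus the restriction of $\mathcal K$ to $Q\times X^\circ$ has $\hbar^j\Omega^{n-j}[\hbar]e$ in degree $-j$, with differential $d-\hbar^{-1}dW$. Its $\mathbb H^0$ is $\mathcal Be$. The same computation without filtrations gives $\mathcal M''[\partial_t^{-1}]=\mathcal B[\hbar^{-1}]e$. Restriction therefore yields an inclusion
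$$G_0(\mathcal M'')\subset\mathcal Be,$$
which becomes an equality after inverting $\hbar$.

**Step 3: equality.** On $Q\times X^\circ$, the complex $\mathcal K/\hbar\mathcal K$ is the Koszul complex of $dW$. It is acyclic away from $\mathrm{Crit}$.

Since $\mathrm{Crit}$ is finite over $Q$, it is closed in $Q\times X$. Cover $Q\times X$ by $Q\times X^\circ$ and the complement of $\mathrm{Crit}$. The complex $\mathcal K/\hbar\mathcal K$ is acyclic on their intersection. By Mayer–Vietoris, the map
$$\mathbb H^0(Q\times X,\mathcal K/\hbar\mathcal K)\to\mathcal Be/\hbar\mathcal Be$$
is surjective. By (7), $G_0(\mathcal M'')$ surjects onto its source.

Hence $\hbar$ acts surjectively on $\mathcal Be/G_0(\mathcal M'')$. This module is finitely generated over $\mathcal O(Q)[\hbar]$ and is $\hbar$-power torsion, so it is zero. Together with (8) and $\Phi$, this proves part 1. ∎

### 5.2. Part 2

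Fix $q$. Let $\mathcal G_*$ and $\mathcal G_!$ be $H^0$ of the ordinary and proper direct images of $\mathbb Q^H_{X^\circ}[n]$ under $W_q$.

Steps 2 and 3 apply with $Q$ replaced by the point $q$ and with $\beta=1$. The residue along $\{t=W_q\}$ then gives a morphism $\mathcal M''\to\mathcal G_*(-1)$ with constant kernel and cokernel. So $G_0(\mathcal G_*)=\mathcal B_q$, up to the normalising Tate twist.

The rank of the localised Fourier transform of a regular holonomic module on $\mathbb A^1$ is the total dimension of its vanishing cycles. Hence
$$\sum_c\dim\phi_{t-c}\,\mathcal G_*=N.$$

Compactify $W_q$ to a proper map, and compute the vanishing cycles by proper base change. The critical points in $X^\circ$ are isolated. They therefore contribute a direct summand to each of $\bigoplus_c\phi_{t-c}\mathcal G_!$ and $\bigoplus_c\phi_{t-c}\mathcal G_*$, and the natural map identifies these two summands.

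The dimension of this summand is the sum of the Milnor numbers, which is $\dim\mathcal B_q/\hbar\mathcal B_q=N$. So $\mathcal G_!\to\mathcal G_*$ is surjective on all vanishing cycles, and its cokernel is constant.

The image $\mathcal G$ of this morphism is a pure polarizable Hodge module of weight $n$. By exactness, $G_0(\mathcal G)=\mathcal B_q\cong\mathcal Q_q$.

Sabbah's theorem [Sab] says that the lattice $G_0$ of a pure polarizable Hodge module on $\mathbb A^1$, with its Betti structure, is a pure polarizable non-commutative Hodge structure. This proves part 2. ∎

### 5.3. Part 3

Monodromy applied to Chow's cycle produces only the classes of line bundles, and these need not span $K(X^\vee)_{\mathbb Q}$. They do span equivariant $K$-theory after localisation. We therefore argue equivariantly and then specialise.

Let $T$ be the maximal torus of the adjoint group of $G$. Let $\gamma:Q\times X^\circ\to T$ be the weight map of Rietsch's mirror, and let $h\in\mathfrak t^*$ be the equivariant parameter for $T^\vee$. Set $\hbar=1$. We use three results.

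**(a)** For all $h$ and $q$, the equivariant form of $\Phi$ identifies $H^n(X^\circ,d-dW_q+d\log\gamma^h)$ with the specialisation of $H^*_{T^\vee}(X^\vee)$ at $h$ [Ch1]. In particular this space has dimension $N$.

**(b)** Integration against $e^{-W_q}\gamma^h$ identifies the dual of this space with the twisted homology $H_n(X^\circ,W_q^{-1}(t_0))$, for real $t_0\gg0$ [Hi, HR]. Over a dense Zariski open set $Q'\subset Q$ these pairs form a locally trivial family, and the periods are flat in $q$.

By Poincaré duality on $X^\vee$, a cycle $C$ thus has a period vector $\Pi(C)$ in equivariant cohomology. It is holomorphic in $h$.

**(c)** Let $S(h,q)$ be Givental's fundamental solution. It is a single-valued function of $q$ times $\exp(-\sum\sigma_i\log q_i)$, and it is holomorphic near $h=0$. For positive real $q$, the function $W_q$ is positive and proper on the totally positive part $C_+\subset X^\circ$, and
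$$\Pi(C_+)=S(h,q)\,\widehat\Gamma,$$
where $\widehat\Gamma$ is the equivariant Gamma class [Ch2, Theorem 1.4 and (1.1)].

Write $\operatorname{Ch}$ for the Chern character with all Chern roots multiplied by $2\pi i$. Part 3 is the assertion that, at $h=0$ and for $q\in Q'$,
$$\Pi\big(H_n(X^\circ,W_q^{-1}(t_0);\mathbb Q)\big)=S(0,q)\big(\widehat\Gamma\cdot\operatorname{Ch}K(X^\vee)_{\mathbb Q}\big).\tag{9}$$
Both sides are flat in $q$, so we may fix a positive real point $q\in Q'$.

Let $\Lambda=\mathbb Q[\pi_1T]$, which is the rational representation ring of $T^\vee$. Embed it in the ring $\mathbb C\{h\}$ of convergent power series by $\chi\mapsto e^{2\pi i\langle\chi,h\rangle}$. Let $H_\Lambda$ be the $n$-th homology of our pair with coefficients in the local system $\Lambda$ pulled back by $\gamma$. We obtain a $\Lambda$-linear map
$$\Psi=S^{-1}\Pi:H_\Lambda\to H_{T^\vee}^*(X^\vee)\otimes_{\mathbb C[h]}\mathbb C\{h\}.$$

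The two spaces in the pair are smooth affine varieties of dimensions $n$ and $n-1$. So the pair has a finite cellular model of dimension at most $n$, and $H_\Lambda$ is the kernel of a matrix over $\Lambda$. By (a) and (b), the kernel of this matrix has dimension $N$ at every complex point of $\operatorname{Spec}\Lambda$. The matrix thus has constant rank. It follows that $H_\Lambda$ is projective of rank $N$, and that it surjects onto the homology with coefficients in $\mathbb Q$.

Let $A$ be an ample equivariant line bundle on $X^\vee$ with $c_1(A)=\sum\sigma_i$. The map $\pi_1Q'\to\pi_1Q$ is surjective. Transporting $C_+$ around suitable loops and using (c), we obtain cycles $C_j\in H_\Lambda$ with
$$\Psi(C_j)=\widehat\Gamma\operatorname{Ch}(A^j),\qquad0\le j<N.$$
The weights of $A$ at the $N$ fixed points are distinct. By the Vandermonde determinant these $N$ classes are linearly independent. So the $C_j$ form a basis of $H_\Lambda\otimes\operatorname{Frac}\Lambda$.

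The structure sheaves $\mathcal O_v$ of the Schubert varieties form a $\Lambda$-basis of rational equivariant $K$-theory. The classes $\widehat\Gamma\operatorname{Ch}(\mathcal O_v)$ form a $\mathbb C\{h\}$-basis of the target of $\Psi$. Hence, for every $C\in H_\Lambda$,
$$\Psi(C)=\sum_va_v(h)\,\widehat\Gamma\operatorname{Ch}(\mathcal O_v),\qquad a_v\in\mathbb C\{h\}\cap\operatorname{Frac}\Lambda .$$
Restricted to a general rational line through $0$, each $a_v$ is a one-variable rational function over $\mathbb Q$ of an exponential, and it has no pole at $1$. So $a_v(0)\in\mathbb Q$.

This proves the inclusion $\subset$ in (9). Both sides have dimension $N$ over $\mathbb Q$, so they are equal. ∎

### 5.4. Part 4

By Sabbah and Yu [SY], the irregular Hodge numbers of $H^n(X^\circ,d-dW_q)$ are the multiplicities in the spectrum at infinity of $G_0(\mathcal G_*)$. By §5.2 this lattice is $\mathcal Q_q$. Let $V_\bullet$ be the Kashiwara–Malgrange filtration at $\hbar=\infty$. The multiplicity of $p$ is
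$$\dim\frac{\mathcal Q_q\cap V_p}{(\mathcal Q_q\cap V_{<p})+(\hbar\mathcal Q_q\cap V_p)}.$$

Let $\sigma_v$ be the Schubert basis, and put $\epsilon_v=\hbar^{-\deg\sigma_v}\sigma_v$. By homogeneity of the quantum product, the matrix of $\nabla_{\hbar\partial_\hbar}$ in the basis $\epsilon_v$ has the form
$$(c_1\cup)+\sum_{d\ne0}A_d\,q^d\,\hbar^{-c_1\cdot d}.$$
Since $X^\vee$ is Fano, this is regular at $\hbar=\infty$ with nilpotent residue.

The filtration $V_\bullet$ therefore jumps only at integers, and $V_p=\bigoplus_v\mathbb C[\hbar^{-1}]\,\hbar^p\epsilon_v$. The multiplicity of $p$ is then the number of Schubert classes of degree $p$. This number is $h^{p,p}(X^\vee)=h^{n-p,n-p}(X^\vee)$. ∎

## References

- [BHLSY] S. Bloch, A. Huang, B. Lian, V. Srinivas, S.-T. Yau, *On the holonomic rank problem*, J. Differential Geom. 97 (2014).
- [BS] P. Belmans, M. Smirnov, *Hochschild cohomology of generalised Grassmannians*, Doc. Math. 28 (2023).
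- [Ch1] C. H. Chow, *The $D_\hbar$-module mirror conjecture for flag varieties*, arXiv:2311.15523.
- [Ch2] C. H. Chow, *Gamma conjecture I for flag varieties*, arXiv:2501.13221.
- [FM] E. Fatighenti, G. Mongardi, *A note on a Griffiths-type ring for complete intersections in Grassmannians*, arXiv:1801.09586.
- [GRSSW] P. Görlach, T. Reichelt, C. Sevenheck, A. Steiner, U. Walther, *Tautological systems, homogeneous spaces and the holonomic rank problem*, arXiv:2211.05356.
- [GRSW] P. Görlach, T. Reichelt, C. Sevenheck, U. Walther, *Tautological systems and local cohomology*, arXiv:2607.14602.
- [GS] P. Görlach, C. Sevenheck, *Duality theory of tautological systems*, arXiv:2510.01980.
- [Hi] M. Hien, *Periods for flat algebraic connections*, Invent. Math. 178 (2009).
- [HLYY] A. Huang, B. Lian, S.-T. Yau, C. Yu, *Jacobian rings for homogenous vector bundles and applications*, arXiv:1801.08261.
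- [HLZ] A. Huang, B. Lian, X. Zhu, *Period integrals and the Riemann–Hilbert correspondence*, J. Differential Geom. 104 (2016).
- [HR] M. Hien, C. Roucairol, *Integral representations for solutions of exponential Gauss–Manin systems*, Bull. Soc. Math. France 136 (2008).
- [HY] A. Huchala, A. Yae, *Griffiths–Dwork reduction for smooth hypersurfaces in Grassmannians*, arXiv:2611.31066.
- [Ir] H. Iritani, *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*, Adv. Math. 222 (2009).
- [KKP] L. Katzarkov, M. Kontsevich, T. Pantev, *Hodge theoretic aspects of mirror symmetry*, Proc. Sympos. Pure Math. 78 (2008).
- [KLS] A. Knutson, T. Lam, D. Speyer, *Projections of Richardson varieties*, J. Reine Angew. Math. 687 (2014).
- [LSY] B. Lian, R. Song, S.-T. Yau, *Periodic integrals and tautological systems*, J. Eur. Math. Soc. 15 (2013).
- [LT] T. Lam, N. Templier, *The mirror conjecture for minuscule flag varieties*, Duke Math. J. 173 (2024).
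- [LY] B. Lian, S.-T. Yau, *Period integrals of CY and general type complete intersections*, Invent. Math. 191 (2013).
- [MR] B. Marsh, K. Rietsch, *The B-model connection and mirror symmetry for Grassmannians*, Adv. Math. 366 (2020).
- [QSS] Y. Qin, C. Sevenheck, P. Spacek, *Irregular Hodge numbers of Frenkel–Gross connections*, arXiv:2412.05849.
- [Ri] K. Rietsch, *A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$*, Adv. Math. 217 (2008).
- [RS] T. Reichelt, C. Sevenheck, *Hypergeometric Hodge modules*, Algebr. Geom. 7 (2020).
- [Sa] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [Sab] C. Sabbah, *Fourier–Laplace transform of a variation of polarized complex Hodge structure*, arXiv:math/0508551; *Non-commutative Hodge structures*, Ann. Inst. Fourier 61 (2011).
- [Sn] D. Snow, *Vanishing theorems on compact Hermitian symmetric spaces*, Math. Z. 198 (1988).
- [SY] C. Sabbah, J.-D. Yu, *On the irregular Hodge filtration of exponentially twisted mixed Hodge modules*, Forum Math. Sigma 3 (2015).
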